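\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\OA}{{\rm O}(A)}
\newcommand{\GAOA}{G(A, {\rm O}(A))}
\newcommand{\gaoa}{G'(A, {\rm O}(A))}
\newcommand{\bA}{\bar{A}}
\newcommand{\bq}{\bar{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}

\title[Evaluation of equivariant Gauss sums]{Evaluation of the equivariant Gauss sums of all finite quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

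\begin{abstract}
Ma attached to a finite quadratic form two Gauss sums twisted by its orthogonal group.
He computed them for cyclic forms, elementary forms and sums of one of each, and asked for a general formula.
We evaluate both sums for every finite quadratic form, including all forms on $2$-groups.
The shape of the answer is governed by the decomposition of the prime in $\Q(\sqrt{-1})$, respectively $\Q(\sqrt{-3})$.
This determines the elliptic terms in the dimension formula for vector-valued modular forms invariant under the orthogonal group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A=(A,q)$ be a nondegenerate finite quadratic form with bilinear form $(x,y)=q(x+y)-q(x)-q(y)\in\Q/\Z$, and put $e(z)=\exp(2\pi iz)$.
The sums $G(A)=\sum_{x}e((x,x))$ and $G'(A)=\sum_x e(q(x))$ go back to Gauss.
Both are multiplicative under orthogonal sums, and their values are classical (see \cite{B-E-W}).
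In particular $G'(A)=e(\sigma(A)/8)\sqrt{|A|}$, where $\sigma(A)\in\Z/8$ is the signature.
Motivated by modular forms, Ma \cite{Ma} introduced the equivariant Gauss sums
\begin{align*}
\GAOA&=\sum_{[x]\in\OA\backslash A}\ \sum_{y\in\OA x}e((x,y)),\\
\gaoa&=\sum_{[x]\in\OA\backslash A}e(-q(x))\sum_{y\in\OA x}e((x,y)).
\end{align*}
These are no longer multiplicative in general.
They do factor over the $p$-parts of $A$, because $\OA$ does, so we may assume that $A$ is a $p$-group.

Ma evaluated the two sums when $A$ is cyclic, $p$-elementary, or the sum of a cyclic and a $p$-elementary form, by listing the $\OA$-orbits.
He left open whether there is a systematic method and a formula for general $A$. We know of no later work on this question.
In this paper we answer it for all $A$ and all $p$.

Choose a Jordan decomposition $A=\bigoplus_{k\geq1}A_k$, that is, an orthogonal decomposition with $A_k$ a free $\Z/p^k$-module (\cite{Wa}).
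Let $\bA_k$ be the $p$-elementary form $A_k/pA_k$ with $\bq=p^{k-1}q$.
For $p>2$, let $k_1<\cdots<k_r$ be the indices $k$ for which $\bA_k$ has a nonzero isotropic vector, put $k_0=0$, and set
\begin{equation*}
N(A)=\prod_{i=1}^{r}(k_i-k_{i-1}+1).
\end{equation*}

\begin{theorem}[\S\ref{sec:odd}]\label{thm:odd}
Let $A$ be any finite quadratic form on a $p$-group, $p>2$.

$(1)$ If $p\equiv1$ mod $4$, then
\begin{equation*}
\GAOA=N(A)\,G(A)=N(A)\sqrt{|A|}\prod_{k\ \mathrm{odd}}\left(\frac{d(\bA_k)}{p}\right),
\end{equation*}
where $d(\bA_k)$ is the discriminant of the $\Fp$-valued bilinear form of $\bA_k$.

$(2)$ If $p\equiv3$ mod $4$, then $\GAOA=\sqrt{|A|}$ when $\bA_k$ is zero or the anisotropic plane for every odd $k$, and $\GAOA=0$ otherwise.
\end{theorem}

This contains the three parts of \cite[Theorem 1.1]{Ma}.
The main difficulty lies at $p=2$, where the answer has a different form.
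As in \cite{Ma}, let $A_{p^k,a}$ be the form $q(x)=ax^2/2p^k$ on $\Z/p^k$ (with $1/2\in\Zp$ if $p>2$), and let $V$ be the form $(x^2+xy+y^2)/2$ on $(\Z/2)^2$.
For $p=2$ we call $A_k$ \textit{special} if $2\bq=0$ on $\bA_k$.
Otherwise $A_k\simeq\bigoplus_iA_{2^k,a_i}$, and we write $o_k=\sum_ia_i\in\Z/8$ for its oddity, which is well defined when $k\geq2$.

A finite set $X$ of positive integers, possibly empty, splits into maximal intervals of consecutive integers, which we call \textit{runs}.
Write $X=X_0\sqcup X_1\sqcup X_2$.
Here $X_0$ is the union of the runs of length $1$, $X_1$ consists of the 1st, 3rd, 5th, \dots\ members of the other runs, and $X_2$ of their 2nd, 4th, \dots\ members.
We say that $X$ is \textit{admissible} for $A$ if
\begin{enumerate}
\item[(a)] every run of $X$ has odd length;
\item[(b)] $A_k$ is special for $k\notin X$, and non-special for $k\in X_2$;
\item[(c)] for $k\in X_1$, $A_k$ is either zero or non-special of rank $2$;
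\item[(d)] for $k\in X_0$, $\bA_k$ is isometric to $V$, $(A_{2,1})^2$, $(A_{2,-1})^2$ or $(A_{2,1})^4$.
\end{enumerate}

\begin{theorem}[\S\ref{sec:2}]\label{thm:2}
Let $A$ be any finite quadratic form on a $2$-group. Then
\begin{equation*}
\GAOA=\sqrt{|A|}\sum_{X\ \mathrm{admissible}}
e\biggl(\frac18\Bigl(\sigma(A)-\sum_{k\in X_0\cup X_1}\sigma(\bA_k)-\sum_{k\in X_2}o_k\Bigr)\biggr),
\end{equation*}
and each term of this finite sum is $\pm1$.
\end{theorem}

In the cases treated in \cite{Ma}, the ratio $|\GAOA|/\sqrt{|A|}$ is $0$, $1$ or $2$.
By Theorem \ref{thm:odd}, every nonnegative integer occurs.
The ratio is unbounded on $2$-groups too, where all Fibonacci numbers occur (Example \ref{ex:fib}).

The same method evaluates the second sum.

\begin{theorem}[\S\ref{sec:2nd}]\label{thm:2nd}
Let $A$ be any finite quadratic form on a $p$-group.

$(1)$ If $p\equiv1$ mod $3$, then $\gaoa=N(A)\,G'(A)$.

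$(2)$ If $p\equiv2$ mod $3$ and $p>2$, then $\gaoa=\sqrt{|A|}$ when $\bA_k$ is zero or the anisotropic plane for every odd $k$, and $\gaoa=0$ otherwise.

$(3)$ If $p=2$, then $\gaoa=0$ unless $A_k$ is special for every even $k$.
In that case $\gaoa=\sqrt{|A|}\prod_{k\ \mathrm{odd}}\chi(\bA_k)$, where
\begin{equation*}
\chi(B)=
\begin{cases}
1, & B\simeq0,\ V,\ A_{2,1}\oplus A_{2,-1},\ (A_{2,1})^4,\\
e(\pm1/8), & B\simeq A_{2,\pm1},\ (A_{2,\mp1})^3,\\
0, & \textrm{otherwise}.
\end{cases}
\end{equation*}

$(4)$ If $p=3$, then $\gaoa=G'(A)\sum_X\prod_{k\in X}z_k$.
Here $X$ runs over the finite sets of positive integers containing no two consecutive integers, and
\begin{equation*}
z_k=
\begin{cases}
e(a/3), & \bA_k\simeq A_{3,a},\\
-1, & \bA_k\ \textrm{is the anisotropic plane},\\
0, & \textrm{otherwise}.
\end{cases}
\end{equation*}
\end{theorem}

Part (4) also corrects one case of a product formula in \cite{Ma} (Remark \ref{rem:correction}).
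The consequence for modular forms is recorded in \S\ref{sec:dim}.

We never classify the $\OA$-orbits in $A$.
We start from Ma's observation that the two sums are traces on the $\OA$-invariant part of the Weil representation.
When $p$ splits in $\Q(\sqrt{-1})$, respectively $\Q(\sqrt{-3})$, the trace counts the automorphism orbits of an abelian group, whose number was found by Miller \cite{Mi}.
For the other primes we decompose the representation along a canonical subgroup of $A$.
Explicit isometries then show that only a few summands contribute to the trace.
The decomposition is a finite version of the lattice model, familiar from the theta correspondence \cite{Wald}.
Related decompositions have been used for symplectic and unitary groups over finite rings \cite{C-M-S,D-P2,H-S}.

\section{Basic definitions and lemmas}\label{sec:def}

Until the end of \S\ref{sec:2nd}, $A$ is a $p$-group with a fixed Jordan decomposition.
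We put $A_k=0$ for $k\leq0$, and write $x_k$ for the $A_k$-component of $x\in A$.
Lifting Gram matrices, we choose unimodular $\Zp$-lattices $L_k$ with $A_k=L_k/p^kL_k$ and $q(x)=\ip{x}{x}/2p^k$ on $A_k$.
We extend $\ip{\ }{\ }$ to $L=\bigoplus_kL_k$ as an orthogonal sum, and write $x\cdot y\in\Fp$ for $\ip{x}{y}$ mod $p$.
Thus $\bA_k=L_k/pL_k$ and $\bq(x)=\ip{x}{x}/2p$.

When $p=2$, a vector $x$ of $L_k$ or $\bA_k$ is \textit{even} or \textit{odd} according as $x\cdot x=0$ or $1$.
The characteristic element $c_k\in\bA_k$ is defined by $c_k\cdot x=x\cdot x$ for all $x$.
It is zero exactly when $A_k$ is special.
Otherwise, for $k\geq2$, we have $o_k=\ip{\tilde c_k}{\tilde c_k}$ mod $8$ for every lift $\tilde c_k\in L_k$ of $c_k$.
When $p>2$ we put $c_k=0$.

\subsection{A filtration}

For $n\in\Z$, let $F_n\subset A$ be the sum of the subgroups $p^jA_k$ with $j\geq0$ and $2j+1-k\geq n$. Then
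\begin{equation*}
F_n^{\perp}=F_{1-n},\qquad pF_n\subset F_{n+2},\qquad A_k\cap F_n\subset F_{n+1}\ \textrm{ if $k+n$ is even}.
\end{equation*}
A homomorphism $A_k\to A_l$ has image in $p^{\max(0,l-k)}A_l$. Hence
\begin{equation}\label{eq:shift}
\textrm{every homomorphism $A_k\to A_l$ maps $A_k\cap F_n$ into $F_{n+|k-l|}$.}
\end{equation}
In particular $\OA$ preserves each $F_n$.

Let $n\leq0$ and $x_k\in F_n$. We define the coefficient $[x]_{k,n}\in\bA_k$ as follows.
If $k+n$ is odd, it is the class of $p^{-(k+n-1)/2}\tilde x_k$, where $\tilde x_k\in L_k$ lifts $x_k$.
If $k+n$ is even, it is $0$.
In both cases it vanishes if and only if $x_k\in F_{n+1}$.

We put $H=F_0$ and $J=F_1=H^{\perp}$, so that $pH\subset J\subset H$.
For $p>2$ let $c=c'=0$. For $p=2$ let
\begin{equation*}
c=\sum_{k\ \mathrm{even}}2^{k/2-1}\tilde c_k\in F_{-1},\qquad c'=\sum_{k\ \mathrm{odd}}2^{(k-1)/2}\tilde c_k\in F_0.
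\end{equation*}
(The symbol $c_k$ always means the characteristic element, not a component of $c$.)
Then $2c\in H$, $2c'\in J$, and
\begin{equation}\label{eq:c}
q(x)=(c,x)\quad(x\in J),\qquad pq(x)=(c',x)\quad(x\in H).
\end{equation}

For $g\in\OA$, lift its component $A_k\to A_l$ to a map $p^{\max(0,l-k)}\tilde g_{lk}\colon L_k\to L_l$.
Let $g_{lk}\colon\bA_k\to\bA_l$ be the reduction of $\tilde g_{lk}$, and put $g_k=g_{kk}$.

\begin{lemma}\label{lem:blocks}
The map $g_k$ preserves $x\cdot y$, so it is bijective and fixes $c_k$.
If $p=2$ and $u=g_{k,k-1}c_{k-1}+g_{k,k+1}c_{k+1}$, then
\begin{equation*}
\bq(x)=\bq(g_kx)+\tfrac12\,u\cdot g_kx,\qquad x\in\bA_k.
\end{equation*}
Hence, for any $p$, we have $g_k\in{\rm O}(\bA_k)$ if $c_{k-1}=c_{k+1}=0$.
\end{lemma}

\begin{proof}
For $x\in L_k$ and $y\in L_l$ we have
\begin{equation*}
p^{-k}\ip{x}{y}\equiv\sum_i p^{(|i-k|+|i-l|-k-l)/2}\ip{\tilde g_{ik}x}{\tilde g_{il}y}\mod\Zp,
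\end{equation*}
and this holds modulo $2\Zp$ if $x=y$.
Taking $l=k$ gives the first assertion.
Let $p=2$. Taking $x=y$ gives $\bq(x)=\bq(g_kx)+\frac12\sum_{l=k\pm1}c_l\cdot g_{lk}x$.
Taking $l=k\pm1$ gives $g_kx\cdot g_{kl}y=g_{lk}x\cdot g_ly$.
Now put $y=c_l$ and use $g_lc_l=c_l$.
\end{proof}

\subsection{Some isometries}

Let $\beta$ be the bilinear form on $L\otimes\Q_p$ which is the orthogonal sum of the forms $p^{-k}\ip{\ }{\ }$ on the $L_k\otimes\Q_p$.
An isometry of $\beta$ mapping $L$ into $L$ preserves $L$ and its dual lattice $\bigoplus p^kL_k$, so it induces an element of $\OA$.
One example is the reflection $r_v(x)=x-2\ip{x}{v}v/\ip{v}{v}$, where $v\in L_k$ and $2/\ip{v}{v}\in\Zp$.

Next let $v\in L_k$ and $w\in L_l$, and let $d\geq|k-l|$ with $d\equiv k-l$ mod $2$.
Put $\kappa=1+p^{d/2}\ip{v}{w}$, which is $1$ if $k\neq l$, and $\nu=\kappa+p^d\ip{v}{v}\ip{w}{w}/4$.
When $\nu\ne0$ we define
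\begin{equation}\label{eq:R}
\begin{split}
R^d_{v,w}(x)=x&+\nu^{-1}\bigl(\kappa\,p^{(d+l-k)/2}\ip{x}{v}w-p^{(d+k-l)/2}\ip{x}{w}v\bigr)\\
&-\nu^{-1}\frac{p^d}{2}\bigl(\ip{w}{w}\ip{x}{v}v+\ip{v}{v}\ip{x}{w}w\bigr).
\end{split}
\end{equation}
This is an isometry of $\beta$, an instance of the Wall parametrization \cite{GEW}.
Indeed, with $(v_1,v_2)=(v,w)$ and $\lambda=p^{-(d+k+l)/2}$, it is the map $x\mapsto x+\sum_{i,j}\beta(x,v_i)C_{ij}v_j$, where
\begin{equation*}
C^{-1}=-\begin{pmatrix}\beta(v,v)/2&\beta(v,w)+\lambda\\-\lambda&\beta(w,w)/2\end{pmatrix}.
\end{equation*}
The Gram matrix $M$ of $v_1,v_2$ equals $-C^{-1}-{}^tC^{-1}$. This gives the isometry condition $C+{}^tC+CM\,{}^tC=0$.

\begin{lemma}\label{lem:R}
Let $R=R^d_{v,w}$ with $d\geq1$.
Let $m,n\leq0$ with $m+n=-d$, and let $x,y\in A$ satisfy $x_k,x_l\in F_m$ and $y_k,y_l\in F_n$.
Put $\xi_i=[x]_{i,m}$ and $\eta_i=[y]_{i,n}$ for $i=k,l$.

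$(1)$ Assume that $p>2$, or that $d\geq3$, or that $v$ and $w$ are even.
Then $R\in\OA$, $(R-1)F_i\subset F_{i+d}$ for all $i$, and
\begin{equation*}
(Rx-x,y)=\frac1p\bigl\{(\xi_k\cdot v)(\eta_l\cdot w)-(\xi_l\cdot w)(\eta_k\cdot v)\bigr\}.
\end{equation*}

$(2)$ The same conclusions hold if $p=d=2$, $w$ is even, and one of $\xi_l,\eta_l$ is zero.

$(3)$ Let $p=d=2$, $k=l$ and $c_k\neq0$.
For odd $v\in L_k$ we have $(r_v-1)F_i\subset F_{i+2}$ for all $i$.
If $(r_vx-x,y)=0$ for all odd $v\in L_k$, then one of $\xi_k$, $\eta_k$, $\xi_k+\eta_k+c_k$ is zero.
\end{lemma}

\begin{proof}
In (1) and (2) we have $\kappa\equiv\nu\equiv1$ mod $p$.
The first bracket of \eqref{eq:R} raises the filtration by $d$.
Pairing it with $y$ gives the stated expression, by the definition of the coefficients.
In (1), the numbers $p^d\ip{v}{v}/2$ and $p^d\ip{w}{w}/2$ are divisible by some $p^j$ with $2j>d$.
So the second line of \eqref{eq:R} raises the filtration by more than $d$, and does not contribute.
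In (2) the second line raises it by $2$, and contributes $\frac12(v\cdot v)(\xi_l\cdot w)(\eta_l\cdot w)=0$.

In (3) the same calculation gives $(r_vx-x,y)=\frac12(\xi_k\cdot v)(\eta_k\cdot v)$.
The hypothesis says that the system $\xi_k\cdot v=\eta_k\cdot v=c_k\cdot v=1$ has no solution.
Hence an odd number of the three vectors $\xi_k,\eta_k,c_k$ add up to zero.
\end{proof}

For $p=2$ and $k=1$, the first part of the next lemma is \cite[Proposition 4.3]{Ma}.

\begin{lemma}\label{lem:witt}
$(1)$ If $x,y\in\bA_k\setminus\{0,c_k\}$ and $\bq(x)=\bq(y)$, there is $g\in{\rm O}(A_k)\subset\OA$ with $g_kx=y$.

$(2)$ Let $p=2$, and assume that $c_{k-1}\ne0$ or $c_{k+1}\ne0$.
For each even $z\in\bA_k$ there is $g\in\OA$ such that $g_k$ is the transvection $\theta_z(x)=x+(x\cdot z)z$ and $g_l=1$ for all $l\neq k$.
\end{lemma}

\begin{proof}
(1) For $p>2$ this follows from Witt's theorem, because ${\rm O}(\bA_k)$ is generated by reflections and these lift to $L_k$.

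Let $p=2$, and let $z\in L_k$ lift $x+y$. Then $\ip{z}{z}\equiv2(x\cdot z)$ mod $4$.
If $x\cdot z=1$, take $g=r_z$.
Suppose that $x\cdot z=0$.
Since $x$ is not in the span of $x+y$ and $c_k$, there is an even $w\in L_k$ with $z\cdot w=0$ and $x\cdot w=1$.
For $g=R^0_{z,w}$ the numbers $\kappa,\nu$ are odd and all coefficients are integral, and \eqref{eq:R} gives $g_kx=x+z=y$.

(2) Lift $z$ to $L_k$. If $\ip{z}{z}\equiv2$ mod $4$, take $r_z$.
If $\ip{z}{z}\equiv0$ mod $4$, take $R^1_{z,w}$ with $w$ an odd vector of $L_{k-1}$ or $L_{k+1}$.
Here $\nu$ is odd, and the maps $g_l$ can be read off from the second line of \eqref{eq:R}.
\end{proof}

\subsection{The sums as traces}\label{ssec:trace}

We treat the two sums together by means of a parameter $\ep\in\{0,1\}$. Put
\begin{equation*}
\tau_0(A)=\GAOA/\sqrt{|A|},\qquad\tau_1(A)=\gaoa/\sqrt{|A|}.
\end{equation*}
Let $\C A$ be the space of functions on $A$, with $(gf)(x)=f(g^{-1}x)$ for $g\in\OA$.
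The invertible operator
\begin{equation*}
(\Phi f)(x)=\frac{e(-\ep q(x))}{\sqrt{|A|}}\sum_{y\in A}e((x,y))f(y)
\end{equation*}
commutes with $\OA$.
Taking the characteristic functions of the orbits as a basis, we see as in \cite[\S6]{Ma} that $\tau_\ep(A)$ is the trace of $\Phi$ on $(\C A)^{\OA}$.
Equivalently,
\begin{equation}\label{eq:average}
\sqrt{|A|}\,\tau_\ep(A)=\frac1{|\OA|}\sum_{g\in\OA}\sum_{x\in A}e((x,gx)-\ep q(x)).
\end{equation}

Suppose that $\C A=\bigoplus_iE_i$, and that both $\OA$ and $\Phi$ permute the summands.
We call the index $i$ \textit{effective} if its stabilizer in $\OA$ fixes a nonzero vector of $E_i$, and $\Phi E_i=gE_i$ for some $g\in\OA$.
The space $(\C A)^{\OA}$ is a direct sum of blocks, one for each orbit of indices, and $\Phi$ permutes these blocks.
The block of a non-effective index is zero or is moved by $\Phi$.
So only orbits of effective indices contribute to $\tau_\ep(A)$.

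We say that $p$ is \textit{split}, \textit{inert} or \textit{ramified} according as $\mu^2-\ep\mu+1$ has two roots, no root or a double root in $\Fp$.
The only ramified prime is $p=2+\ep$.

\section{Nondyadic case}\label{sec:odd}

In this section we prove Theorem \ref{thm:odd}. We allow both values of $\ep$, for use in \S\ref{sec:2nd}.

\subsection{Split primes}

\begin{proposition}\label{prop:split}
If $p$ is split, then $\sqrt{|A|}\,\tau_\ep(A)=N(A)\sum_{x\in A}e((2-\ep)q(x))$.
\end{proposition}

\begin{proof}
Here $p>3$. Let $\delta\in\Zp$ be a root of $\mu^2-\ep\mu+1$. Then $\delta^2\not\equiv1$ mod $p$, and for $g\in\OA$ we have
\begin{equation*}
(x,gx)-\ep q(x)=-\delta^{-1}q(gx-\delta x),\qquad-\delta^{-1}=(2-\ep)(1-\delta)^{-2}.
\end{equation*}
The image of $g-\delta$ is $K^{\perp}$, where $K=\ker(g-\delta^{-1})$.
On $K$ we have $q=\delta^{-2}q$, hence $q=0$.
Therefore $e((2-\ep)q)$ sums to zero on every coset of $K$ outside $K^\perp$, and the inner sum of \eqref{eq:average} equals
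\begin{equation*}
|\ker(g-\delta)|\sum_{y\in K^{\perp}}e((2-\ep)q(y))=|\ker(g-\delta)|\sum_{y\in A}e((2-\ep)q(y)).
\end{equation*}
The average of $|\ker(g-\delta)|$ over $\OA$ is the number of $\OA$-orbits in $A$ which are stable under multiplication by $\delta$.
We show that this number is $N(A)$.

For a finite abelian $p$-group $P$, let $U(P)=P\oplus{\rm Hom}(P,\Q/\Z)$ with $q(x,f)=f(x)$.
As $p$ is odd, the isometry classes of the $\bA_k$ form a complete set of invariants of $A$ (\cite{Wa}).
So we can write $A=U(P_0)\oplus A'$ with all $\bA'_k$ anisotropic, and $P_0$ and $A'$ are unique up to isomorphism.
The cyclic factors of $P_0$ have the orders $p^{k_1},\dots,p^{k_r}$, each occurring at least once.
Since ${\rm Aut}(P_0)\subset\OA$, the orbit of every element of $P_0$ is $\delta$-stable.

Conversely, let $gx=\delta x$.
Decompose the $\Zp[g]$-module $A$ into primary components.
Let $P$ and $P'$ be those on which $g-\delta$ and $g-\delta^{-1}$, respectively, are nilpotent.
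The adjoint of $g-\delta$ is invertible on every component except $P'$.
So $P$ is orthogonal to every component except $P'$, and the same holds with $P$ and $P'$ interchanged.
Thus $P\oplus P'\simeq U(P)$ is an orthogonal summand of $A$, and $x\in P$.
Splitting its complement as above and using the uniqueness, we obtain an isometry of $A$ which sends $x$ into $P_0$.

Finally, let $x,y\in P_0$ be $\OA$-equivalent.
Projecting to $P_0$, we obtain endomorphisms of $P_0$ sending $x$ to $y$ and $y$ to $x$.
This implies that $x$ and $y$ are ${\rm Aut}(P_0)$-equivalent (\cite[Theorem 5.4]{D-P1}).
So the $\delta$-stable orbits correspond bijectively to the ${\rm Aut}(P_0)$-orbits in $P_0$.
Their number is $\prod_i(k_i-k_{i-1}+1)$ by Miller's formula (\cite{Mi}; see also \cite[\S6]{D-P1}).
\end{proof}

Since $G(A_{p^k,a})=(\frac ap)^k\sqrt{p^k}$ for $p\equiv1$ mod $4$ (\cite[Theorem 1.5.2]{B-E-W}), this proves Theorem \ref{thm:odd} (1).

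\subsection{Inert primes}

The next proposition includes the case $(p,\ep)=(2,1)$.

\begin{proposition}\label{prop:inert}
Let $p$ be inert. If $c_k\neq0$ for some even $k$, then $\tau_\ep(A)=0$.
Otherwise $\tau_\ep(A)=\prod_{k\ \mathrm{odd}}\tau_\ep(\bA_k)$.
\end{proposition}

\begin{proof}
For $a,b\in A/H$, let $E_{a,b}$ be the space of functions $f$ supported on $b+H$ such that $f(x+j)=e((a,j))f(x)$ for $j\in J$.
Then $\C A=\bigoplus E_{a,b}$ and $gE_{a,b}=E_{ga,gb}$.
The Fourier transform maps $E_{a,b}$ to $E_{b,-a}$, so \eqref{eq:c} gives $\Phi E_{a,b}=E_{b+\ep(a-c),-a}$.

Let $(a,b)$ be effective, with $\Phi E_{a,b}=gE_{a,b}$, and suppose that $a,b\in F_{-n}$ for some $n\geq1$.
Fix $k$ with $k+n$ odd, and put $\xi=[b]_{k,-n}$, $\eta=[a]_{k,-n}$ and $\gamma=[c]_{k,-n}$.
Thus $\gamma=c_k$ if $n=1$, and $\gamma=0$ if $n>1$.
By \eqref{eq:shift},
\begin{equation}\label{eq:inert}
g_k\xi=-\eta,\qquad g_k\eta=\xi+\ep(\eta-\gamma).
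\end{equation}
Let $h\in\OA$ satisfy $(h-1)F_i\subset F_{i+2n}$ for all $i$.
For $x\in b+H$ we have $hx-x\in J$ and $(hx-x,a)=(hb-b,a)$.
Hence $h^{-1}$ acts on $E_{a,b}$ by the scalar $e((hb-b,a))$.
As $(a,b)$ is effective, we get $(hb-b,a)=0$.

Suppose that $\gamma=0$.
Then Lemma \ref{lem:R} (1) applies to $h=R^{2n}_{v,w}$ for all $v,w\in L_k$, and shows that $\xi$ and $\eta$ are linearly dependent.
If $\xi\neq0$, write $\eta=-\mu\xi$. Then \eqref{eq:inert} gives $\mu^2-\ep\mu+1=0$, which is impossible.
So $\xi=\eta=0$.

Suppose that $\gamma\ne0$. Then $p=2$ and $n=\ep=1$.
By Lemma \ref{lem:R} (3), one of $\xi$, $\eta=g_k\xi$ and $\xi+\eta+\gamma=g_k\eta$ is zero.
Then all three are zero, contrary to $\gamma\neq0$.

We now descend on $n$.
If $c_k\neq0$ for some even $k$, we find that there is no effective pair.
Otherwise only $(0,0)$ can be effective.
In that case $q$ vanishes on $J$, and $E_{0,0}$ is the space of functions on the quadratic form $H/J=\bigoplus_{k\ \mathrm{odd}}\bA_k$.
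The operator $\Phi$ restricts to the corresponding operator for $H/J$.
An element $g\in\OA$ acts on $H/J$ by $(g_k)_k$.
By Lemmas \ref{lem:blocks} and \ref{lem:witt} (1), the orbits are exactly the products of ${\rm O}(\bA_k)$-orbits.
Hence $E_{0,0}^{\OA}=\bigotimes_{k\ \mathrm{odd}}(\C\bA_k)^{{\rm O}(\bA_k)}$, and the formula follows.
\end{proof}

The remaining factors belong to elementary forms, and were computed by Ma.

\begin{proposition}[{\cite[Propositions 3.1, 3.3, 3.4, 5.1, 5.3, 5.4]{Ma}}]\label{prop:Ma}
Let $p$ be inert and $B$ be $p$-elementary.
If $p>2$, then $\tau_\ep(B)=1$ when $B$ is zero or the anisotropic plane, and $\tau_\ep(B)=0$ otherwise.
If $p=2$, then $\tau_1(B)$ is the number $\chi(B)$ of Theorem \ref{thm:2nd}.
\end{proposition}

Theorem \ref{thm:odd} (2) follows from these two propositions.

\section{$2$-adic case}\label{sec:2}

In this section we prove Theorem \ref{thm:2}.
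In \S\ref{ssec:basis} and \S\ref{ssec:depth} we assume only that $p=2+\ep$, so that the results also apply to $\gaoa$ at $p=3$.

\subsection{A monomial basis}\label{ssec:basis}

For $a,b\in A$, let $\psi_{a,b}$ be the function equal to $e(q(x)+(a,x))$ on $b+H$ and to zero elsewhere.
For $j\in J$, $y\in H$ and $g\in\OA$ we have
\begin{equation}\label{eq:psi}
\psi_{a+j,b+y}=e((j,b))\psi_{a,b},\qquad g\psi_{a,b}=\psi_{ga,gb}.
\end{equation}
Since $A/J$ is the character group of $H$, the space $\C A$ is the direct sum of the lines $\C\psi_{a,b}$, indexed by the pairs $(a;b)\in A/J\times A/H$.

\begin{proposition}\label{prop:monomial}
The operator $\Phi$ permutes these lines. A pair $(a;b)$ is effective if and only if
\begin{enumerate}
\item[(E1)] $(ha-a,b)=0$ for every $h\in\OA$ fixing $(a;b)$, and
\item[(E2)] there is $g\in\OA$ with
\begin{equation*}
gb+b+a\equiv c\mod H,\qquad ga+a+p\,gb\equiv c'\mod J.
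\end{equation*}
\end{enumerate}
Summing over the orbits of effective pairs, with $g$ as in {\rm(E2)}, we have
\begin{equation}\label{eq:trace}
\tau_\ep(A)=e(\sigma(A)/8)\sum e\bigl(-q(a)-pq(b)-(a,b+gb)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:c} we have $q(y+j)=q(y)+(y+c,j)$ for $j\in J$.
So $e(q)$ sums to zero on every coset of $H$ other than $c+H$, and therefore to $G'(A)$ on $c+H$.
Completing the square, we find that $\Phi\psi_{a,b}$ is supported on $c-a-b+H$, where it equals
\begin{equation*}
e(\sigma(A)/8)\,e\bigl((1-p)q(x)-(a,x)-q(a)\bigr).
\end{equation*}
Let $b'$ be any element of this coset.
Applying \eqref{eq:c} to $x-b'$, we get $pq(x)=(pb'+c',x)-pq(b')-(c',b')$ on the coset.
Hence
\begin{equation*}
\Phi\psi_{a,b}=e(\sigma(A)/8)\,e\bigl(pq(b')+(c',b')-q(a)\bigr)\psi_{a',b'},\qquad a'=-a-pb'-c'.
\end{equation*}
Together with \eqref{eq:psi}, this gives the criterion for effectiveness.

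For an effective pair we may take $b'=gb$.
Then $\psi_{a',b'}=e((a'-ga,gb))\,g\psi_{a,b}$, and
\begin{equation*}
(a'-ga,gb)=-(a,b+gb)-2pq(b)-(c',gb).
\end{equation*}
So $\Phi\psi_{a,b}$ is $g\psi_{a,b}$ times the corresponding term of \eqref{eq:trace}.
That term is therefore the eigenvalue of $\Phi$ on $\sum_{h\in\OA}h\psi_{a,b}$, which spans the block of the orbit.
\end{proof}

\subsection{Bounding the depth}\label{ssec:depth}

We say that $(a;b)$ has \textit{depth} $\leq n$ if $a\in F_{1-n}$ and $b\in F_{-n}$.
Such a pair is fixed by every $h\in\OA$ with $(h-1)F_i\subset F_{i+n}$ for all $i$.
For $n\geq2$ we attach to it the vectors $s_k,t_k\in\bA_k$ given by
\begin{equation*}
\begin{array}{lll}
s_k=[a]_{k,1-n},& t_k=[b]_{k,1-n},&\textrm{if } k\equiv n \textrm{ mod } 2,\\
s_k=[b]_{k,-n},& t_k=[a]_{k,2-n},&\textrm{if } k\not\equiv n \textrm{ mod } 2.
\end{array}
\end{equation*}
The pair has depth $\leq n-1$ if and only if all $s_k$ vanish.
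By \eqref{eq:shift}, the vectors attached to $(ga;gb)$ are
\begin{equation}\label{eq:action}
s_k^g=g_ks_k,\qquad t_k^g=g_kt_k+g_{k,k-1}s_{k-1}+g_{k,k+1}s_{k+1}.
\end{equation}
Taking the same coefficients of the congruences in (E2), we obtain
\begin{equation}\label{eq:E2}
s_k^g=-s_k,\qquad t_k^g+t_k+(-1)^{k-n}s_k=
\begin{cases}c_k,&n=2,\\0,&n>2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:depth}
Let $(a;b)$ be effective of depth $\leq n$, where $n\geq2$, and suppose that $s_k\ne0$.

$(1)$ We have $s_l=0$ whenever $|k-l|=1$ or $3$.

$(2)$ We have $p=n=2$ and $c_k\neq0$.
\end{lemma}

\begin{proof}
(1) Let $v\in L_k$ and $w\in L_l$.
By Lemma \ref{lem:R} (1), $R=R^{2n-1}_{v,w}$ fixes the pair and $(Ra-a,b)=\pm(s_k\cdot v)(s_l\cdot w)/p$.
By (E1) this vanishes for all $v$ and $w$.

(2) Suppose not.
Then Lemma \ref{lem:R} (1) applies to $R=R^{2n-2}_{v,w}$ for all $v,w\in L_k$.
This isometry fixes the pair because $2n-2\geq n$, and
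\begin{equation*}
(Ra-a,b)=\pm\{(s_k\cdot v)(t_k\cdot w)-(s_k\cdot w)(t_k\cdot v)\}/p.
\end{equation*}
By (E1), $t_k$ is a multiple of $s_k$.
Since $g_ks_k=-s_k$ and $s_{k\pm1}=0$, we get $t_k^g=-t_k$.
The right side of the second equation in \eqref{eq:E2} is zero. Hence $s_k=0$, a contradiction.
\end{proof}

By descending induction, every effective pair has depth $\leq2$, and even depth $\leq1$ when $p=3$.
From now on we take $n=2$.
The pairs of depth $\leq2$ form the group $F_{-1}/F_1\times F_{-2}/F_0$.
They correspond bijectively to the families $(s,t)=(s_k,t_k)_k$ with $s_1=0$, and for them the congruences in (E2) are equivalent to \eqref{eq:E2}.
A representative is given by
\begin{equation}\label{eq:rep}
\begin{array}{lll}
a_k=p^{k/2-1}\tilde s_k,&b_k=p^{k/2-1}\tilde t_k,&k\ \textrm{even},\\
a_k=p^{(k-1)/2}\tilde t_k,&b_k=p^{(k-3)/2}\tilde s_k,&k\ \textrm{odd},
\end{array}
\end{equation}
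where the tildes denote lifts to $L_k$ and we always lift $0$ to $0$.

\begin{lemma}\label{lem:adjacent}
If $(s,t)$ is effective and $s_k=s_{k+1}=0$, then $t_k\in\{0,c_k\}$ or $t_{k+1}\in\{0,c_{k+1}\}$.
\end{lemma}

\begin{proof}
Otherwise there are $v\in L_k$ and $w\in L_{k+1}$, both even if $p=2$, with $t_k\cdot v=t_{k+1}\cdot w=1$.
Let $R=R^1_{v,w}$.
We have $a_k,a_{k+1}\in F_0$ and $b_k,b_{k+1}\in F_{-1}$, and $R-1$ kills the other components.
By Lemma \ref{lem:R} (1), $R$ fixes the pair and $(Ra-a,b)=\pm1/p$. This contradicts (E1).
\end{proof}

We call $(s,t)$ \textit{separated} if at least one of the two vectors is zero in each of the following couples:
\begin{equation*}
s_k,s_l\ \ (|k-l|=1,3);\qquad s_k,t_l\ \ (|k-l|=0,2);\qquad t_k,t_l\ \ (|k-l|=1).
\end{equation*}

\begin{lemma}\label{lem:separated}
A separated pair satisfies {\rm(E1)}.
If it also satisfies {\rm(E2)}, its summand in \eqref{eq:trace} is
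$\prod_ke\bigl(-\ip{\tilde s_k}{\tilde s_k}/2p^2-\bq(t_k)\bigr)$.
\end{lemma}

\begin{proof}
Use the representative \eqref{eq:rep}.
Give a component of $a$ or $b$ the weight $2$ if it comes from $s$, and the weight $1$ if it comes from $t$.
If $a_k$ has weight $i$ and $b_l$ has weight $j$, then $a_k\in F_{1-i}$ and $b_l\in F_{-j}$.
So \eqref{eq:shift} gives $(a_k,hb_l)=0$ for all $h\in\OA$ when $|k-l|\geq i+j$.
Now $k-l$ is odd if $i=j$, and even if $i\neq j$.
Hence the cases with $|k-l|<i+j$ are the couples listed above, and in these $a_k=0$ or $b_l=0$.

Therefore $(a,hb)=0$ for every $h\in\OA$.
This proves (E1), and the summand reduces to $e(-q(a)-pq(b))$, which is the stated product.
\end{proof}

\subsection{Effective pairs}

In the rest of this section $p=2$ and $\ep=0$.
Condition (E2) now says that $(s,t)$ is $\OA$-equivalent to $(s_k,t_k+s_k+c_k)_k$.

\begin{lemma}\label{lem:chain}
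If $(s,t)$ is effective and $s_k\neq0$, then $s_l=c_l$ and $t_l=0$ for $l=k,\,k\pm2$.
\end{lemma}

\begin{proof}
For these $l$, Lemma \ref{lem:depth} (1) gives $s_{l\pm1}=0$. So (E2) yields
\begin{equation}\label{eq:linear}
g_lt_l=t_l+s_l+c_l.
\end{equation}
First let $l=k$. We have $c_k\ne0$ by Lemma \ref{lem:depth} (2).
By (E1) and Lemma \ref{lem:R} (3), either $t_k$ or $t_k+s_k+c_k$ is zero.
By \eqref{eq:linear} both are zero, as required.

Next let $l=k\pm2$. If $s_l\neq0$, the first case applies to $l$. So assume that $s_l=0$.
Choose $v\in L_k$ with $s_k\cdot v=1$, and let $w\in L_l$ be even.
By Lemma \ref{lem:R} (2), $R=R^2_{v,w}$ fixes the pair and $(Ra-a,b)=\frac12\,t_l\cdot w$.
Thus $t_l$ is orthogonal to all even vectors, that is, $t_l\in\{0,c_l\}$.
Then $g_lt_l=t_l$, and \eqref{eq:linear} gives $c_l=0$. Hence $t_l=0$.
\end{proof}

For a set $X$ satisfying conditions (a) and (b) of \S\ref{sec:intro}, let $\mathcal P_X$ be the set of $(s,t)$ such that
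\begin{itemize}
\item $s_k=c_k$ for $k\in X_2$, and $s_k=0$ for $k\notin X_2$;
\item $t_k\notin\{0,c_k\}$ for $k\in X_0$, and $t_k=0$ for $k\notin X_0\cup X_1$.
\end{itemize}

\begin{proposition}\label{prop:effective}
$(1)$ Every effective pair belongs to exactly one $\mathcal P_X$.

$(2)$ Each $\mathcal P_X$ is $\OA$-stable. Two of its elements are equivalent if and only if they have the same values $\bq(t_k)$ for all $k\in X_0\cup X_1$.

$(3)$ Every element of $\mathcal P_X$ is separated. It is effective if and only if $\bq(t_k+c_k)=\bq(t_k)$ for all $k\in X_0\cup X_1$.
\end{proposition}

\begin{proof}
(1) The only possible choice is
\begin{equation*}
X_2=\{k\mid s_k\neq0\},\quad X_1=\{k\pm1\mid k\in X_2\},\quad X_0=\{k\notin X_1\cup X_2\mid t_k\ne0\}.
\end{equation*}
These sets consist of positive integers because $s_1=0$. Let $X$ be their union.
By Lemma \ref{lem:depth} (1), $X_1$ and $X_2$ are disjoint, and neither contains two consecutive integers.
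So each run of $X_1\cup X_2$ alternates between $X_1$ and $X_2$, begins and ends in $X_1$, and has length at least $3$.
For $k\in X_2$ we have $s_k=c_k\neq0$ and $t_k=0$ by Lemma \ref{lem:chain}.

For $k\notin X_1\cup X_2$, (E2) reads $g_kt_k=t_k+c_k$.
Hence $c_k=0$ if $k\notin X$, and $t_k\notin\{0,c_k\}$ if $k\in X_0$.
An element of $X_0$ has no neighbour in $X_2$ by definition, none in $X_1$ by Lemma \ref{lem:chain}, and none in $X_0$ by Lemma \ref{lem:adjacent}.
Thus $X$ satisfies (a) and (b), the partition above is that of \S\ref{sec:intro}, and $(s,t)\in\mathcal P_X$.

(2) Every $g\in\OA$ fixes $s$, and $t_k^g=g_kt_k$ for $k\notin X_1$. So $\mathcal P_X$ is stable.

Let $k\in X_0\cup X_1$.
Each neighbour of $k$ lies in $X_2$ or outside $X$, so $s_{k\pm1}=c_{k\pm1}$.
Therefore $t_k^g=g_kt_k+u$, with $u$ as in Lemma \ref{lem:blocks}.
For $y\in\bA_k$ put $\bq_y(x)=\bq(x)+\frac12\,y\cdot x=\bq(x+y)-\bq(y)$.
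Then Lemma \ref{lem:blocks} says that
\begin{equation}\label{eq:refinement}
\bq_{t_k^g}\circ g_k=\bq_{t_k}.
\end{equation}
Since $\sum_xe(\bq_y(x))=e(-\bq(y))G'(\bA_k)$, it follows that $\bq(t_k^g)=\bq(t_k)$.
It also follows that $t_k^g$ depends only on $t_k$ and $g_k$, and equals $t_k$ if $g_k=1$.

For the converse, it suffices to move a single $t_k$ to any allowed $y$ with $\bq(y)=\bq(t_k)$, using some $g$ with $g_l=1$ for $l\ne k$.
For $k\in X_0$ this is Lemma \ref{lem:witt} (1).
For $k\in X_1$ put $z=t_k+y$.
Then $z$ is even and $\bq_y(z)=0$, so that $\bq_y\circ\theta_z=\bq_{y+z}=\bq_{t_k}$.
As $k$ has a neighbour in $X_2$, Lemma \ref{lem:witt} (2) provides such a $g$ with $g_k=\theta_z$.
By \eqref{eq:refinement} we have $t_k^g=y$.

(3) Two elements of $X_2$ with odd difference lie in different runs, so they differ by more than $3$.
If $k\in X_2$, then none of $k,k\pm2$ lies in $X_0\cup X_1$.
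Also $X_0\cup X_1$ contains no two consecutive integers.
So every $(s,t)\in\mathcal P_X$ is separated, and satisfies (E1) by Lemma \ref{lem:separated}.
The family $(s_k,t_k+s_k+c_k)_k$ is the element of $\mathcal P_X$ obtained by adding $c_k$ to $t_k$ for $k\in X_0\cup X_1$.
So the criterion for (E2) follows from (2).
\end{proof}

\subsection{The local sums}

Let $Y_k=\{y\in\bA_k\mid\bq(y+c_k)=\bq(y)\}$, and put
\begin{equation*}
Z_1(k)=\sum_{\mu\in\bq(Y_k)}e(-\mu),\qquad Z_0(k)=\sum_{\mu\in\bq(Y_k\setminus\{0,c_k\})}e(-\mu),
\end{equation*}
each value $\mu$ being counted once.
By \eqref{eq:trace}, Lemma \ref{lem:separated} and Proposition \ref{prop:effective},
\begin{equation}\label{eq:state}
\tau_0(A)=e(\sigma(A)/8)\sum_{X}\ \prod_{k\in X_0}Z_0(k)\prod_{k\in X_1}Z_1(k)\prod_{k\in X_2}e(-o_k/8),
\end{equation}
where $X$ runs over the sets satisfying (a) and (b).

\begin{lemma}\label{lem:local}
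The sum $Z_1(k)$ vanishes unless $A_k$ is as in condition {\rm(c)}, and $Z_0(k)$ vanishes unless $\bA_k$ is as in condition {\rm(d)}.
In these exceptional cases the sum consists of the single term $e(-\sigma(\bA_k)/8)$.
\end{lemma}

\begin{proof}
Let $m=\dim\bA_k$ and $\sigma=\sigma(\bA_k)$.
We have $\sigma\equiv m$ mod $2$, because $2^{m/2}e(\sigma/8)=G'(\bA_k)$ lies in $\Z[\sqrt{-1}]$.
Moreover $\bq(y+c_k)=\bq(c_k)-\bq(y)$.
Applying $e$ and summing over $y$ gives $\bq(c_k)=\sigma/4$.
Hence $y\in Y_k$ if and only if $\bq(y)$ equals $\mu_+=\sigma/8$ or $\mu_-=\sigma/8+1/2$.
If both values occur in one of our sums, they cancel.

If $m$ is odd, then $Y_k$ is empty, because $4\bq=0$.
If $m$ is even, the number of $y$ with $\bq(y)=\mu_\pm$ is
\begin{equation*}
n_\pm=\frac14\sum_{j=0}^{3}\sum_{y}e\bigl(j(\bq(y)-\mu_\pm)\bigr)=
\begin{cases}
2^{m-1}\pm2^{m/2-1},&c_k=0,\\
2^{m-2}\pm2^{m/2-1},&c_k\ne0.
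\end{cases}
\end{equation*}
So $n_+>0$, while $n_-=0$ exactly when $m=0$, or $m=2$ and $c_k\neq0$.
This proves the assertion on $Z_1(k)$.

For $Z_0(k)$, let $n_0=|\{0,c_k\}|$.
If $\sigma=\pm2$, then $0,c_k\notin Y_k$. So $Z_0(k)=Z_1(k)$, and the exceptions are $(A_{2,\pm1})^2$.
If $\sigma=0$, we must replace $n_+$ by $n_+-n_0$. This is zero exactly when $n_-=0$, so $Z_0(k)=0$.
If $\sigma=4$, we must replace $n_-$ by $n_--n_0$.
This is zero exactly when $m=2$ and $c_k=0$, or $m=4$ and $c_k\ne0$.
These are the forms $V$ and $(A_{2,1})^4\simeq(A_{2,-1})^4$.
\end{proof}

Substituting this into \eqref{eq:state} gives the formula of Theorem \ref{thm:2}.
For admissible $X$, the set $\mathcal P_X$ contains exactly one effective orbit.
So the term of $X$ is an eigenvalue of $\Phi$ on $(\C A)^{\OA}$.
It is $\pm1$ because $(\Phi^2f)(x)=f(-x)$.
This completes the proof of Theorem \ref{thm:2}.

\begin{example}\label{ex:fib}
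Let $A=\bigoplus_{j=1}^{n}(A_{2^{3j-1},1})^2$, which has signature $2n$.
An admissible set has $n$ runs, and the $j$-th run is $\{3j-1\}$ or $\{3j-2,3j-1,3j\}$.
The only constraint is that two consecutive runs are not both of the second type.
Each run subtracts $2$ from $\sigma(A)$, so every term is $1$.
Hence $\GAOA=f_{n+2}\sqrt{|A|}$, where $f_1=f_2=1$, $f_3=2,\dots$ are the Fibonacci numbers.
\end{example}

\section{The sum of the second kind}\label{sec:2nd}

We now prove Theorem \ref{thm:2nd}, so $\ep=1$.
The split primes are those with $p\equiv1$ mod $3$, and part (1) is Proposition \ref{prop:split}.
The inert primes are those with $p\equiv2$ mod $3$, and parts (2) and (3) follow from Propositions \ref{prop:inert} and \ref{prop:Ma}.

Let $p=3$.
By Lemmas \ref{lem:depth} and \ref{lem:adjacent}, an effective pair has $s=0$, and the set $X=\{k\mid t_k\neq0\}$ contains no two consecutive integers.
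Conversely, such a pair is separated and satisfies \eqref{eq:E2} with $g=-1$, so it is effective.
The group $\OA$ acts by $t_k\mapsto g_kt_k$.
By Lemmas \ref{lem:blocks} and \ref{lem:witt} (1), the orbits are classified by $X$ and the values $\bq(t_k)$, $k\in X$.
Hence \eqref{eq:trace} and Lemma \ref{lem:separated} give
\begin{equation*}
\tau_1(A)=e(\sigma(A)/8)\sum_X\prod_{k\in X}\ \sum_{\mu\in\bq(\bA_k\setminus\{0\})}e(-\mu).
\end{equation*}
The set $\bq(\bA_k\setminus\{0\})$ is empty for $\bA_k=0$.
It is $\{-a/3\}$ for $A_{3,a}$, $\{\pm1/3\}$ for the anisotropic plane, and $\{0,\pm1/3\}$ in all other cases.
So the inner sum is $z_k$, which proves part (4).

\begin{remark}\label{rem:correction}
For $A=A_{9,a}\oplus B$ with $B$ $3$-elementary, part (4) gives $\gaoa=(1+z_1+z_2)G'(A)$.
The product formula of \cite[Proposition 5.5]{Ma}, as stated in the arXiv version, would give $(1+z_1)(1+z_2)G'(A)$.
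The two differ when $B$ is nonzero and anisotropic.
For example $\gaoa=0$ for $A=A_{9,-1}\oplus A_{3,1}$, although neither factor vanishes.
In this case the argument there takes the decomposition to be $\OA$-invariant, which it is not (see \cite[Proposition 3.6]{Ma}).
We have not used that product formula.
\end{remark}

\section{Invariant modular forms}\label{sec:dim}

Let $A$ now be an arbitrary finite quadratic form, and let $M_l(\rho_A)$ be the space of modular forms of weight $l$ for its Weil representation, normalized as in \cite[\S6]{Ma}.
Let $d$ be the number of $\OA$-orbits in $A$, and let $\alpha$ be the sum over these orbits of the representatives of $q(x)$ in $[0,1)$.
For $l\geq2$ with $2l\equiv\sigma(A)$ mod $4$, \cite[Proposition 6.1]{Ma} states that
\begin{equation*}
\begin{split}
\dim M_l(\rho_A)^{\OA}={}&\frac{d(l+5)}{12}-\alpha+\frac{(-1)^{(2l-\sigma(A))/4}}{4}\,\tau_0(A)\\
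&+\frac{2}{3\sqrt3}\,{\rm Re}\left\{e\Bigl(\frac{4l+2-3\sigma(A)}{24}\Bigr)\overline{\tau_1(A)}\right\}.
\end{split}
\end{equation*}
The numbers $\tau_0(A)$ and $\tau_1(A)$ are products over the $p$-parts of $A$.
So Theorems \ref{thm:odd}--\ref{thm:2nd} express the last two terms through a Jordan decomposition, for every $A$.
We do not evaluate $d$ and $\alpha$ here.
One consequence is a vanishing criterion for these two terms which involves only the order of $A$.

\begin{corollary}
Suppose that a prime $p\equiv3$ mod $4$ and an odd prime $p'\equiv2$ mod $3$, possibly equal, both occur in $|A|$ with odd exponent.
Then $\dim M_l(\rho_A)^{\OA}=d(l+5)/12-\alpha$ for all $l$ as above.
\end{corollary}

\begin{proof}
For the $p$-part of $A$, some $\bA_k$ with $k$ odd has odd dimension.
Hence $\tau_0(A)=0$ by Theorem \ref{thm:odd} (2).
In the same way, Theorem \ref{thm:2nd} (2) applied to the $p'$-part gives $\tau_1(A)=0$.
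\end{proof}

\end{document}
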